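# Steering orbits between neutral fixed points: a short proof of the Coates–Gelfert theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coates and Gelfert studied one-dimensional maps with several neutral fixed points. They proved that every nonempty closed connected set of probability measures on these points is the limit set of the empirical measures for a set of initial points of Hausdorff dimension one. We give a short elementary proof. At sparse times we force a long excursion towards a fixed point that is behind schedule. These excursions take up almost all of the time and cost no dimension. The argument also gives an error term, and it does not need the fixed points to be equally sticky.

## 1. Introduction

### Setting

Let $X$ be $[0,1]$ or the circle of length one, and write $|E|$ for Lebesgue measure. Let $f\colon X\to X$ and $Y\subset X$. Put $\tau(x)=\inf\{n\ge1: f^nx\in Y\}$, and let $F=f^\tau$ be the first return map to $Y$.

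Suppose that $Y$ contains countably many disjoint open intervals, called *letters*, which cover it up to a null set. A *word* $a_1\cdots a_n$ of length $n$ is identified with the set $a_1\cap F^{-1}a_2\cap\dots\cap F^{-(n-1)}a_n$. It is *admissible* if this set is nonempty. The *excursion* of a point $y$ in a letter is the possibly empty orbit segment $fy,\dots,f^{\tau(y)-1}y$. We assume the following.

**(H1) Mixing Gibbs–Markov return map.**

- $F$ maps each letter diffeomorphically onto an interval that contains every letter it meets. Only finitely many such images occur.
- There are $\lambda>1$ and $D\geq 1$ such that $|F'|\ge\lambda$, and $|(F^n)'x|\le D\,|(F^n)'y|$ whenever $x,y$ lie in the same word of length $n$.
- For any letters $a,b$ and all large $n$, some admissible word of length $n$ begins with $a$ and ends with $b$.

**(H2) Separation.** There are disjoint open sets $X_1,\dots,X_d\subset X\setminus Y$ such that each excursion lies in a single $X_j$. The return time $\tau$, and the time $\tau^{(j)}$ that the excursion spends in $X_j$, are finite and constant on each letter.

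**(H3) Tails.** $F$ preserves an absolutely continuous probability measure $\mu$, and $\mu(\tau^{(j)}>n)\sim\gamma_jn^{-\alpha_j}$ for some $\gamma_j,\alpha_j>0$.

**(H4) Long excursions are spent near the fixed points.** Each $X_j$ contains a fixed point $\xi_j$. For every neighbourhood $U$ of $\xi_j$ there is $B$ such that no excursion spends more than $B$ steps in $X_j\setminus U$.

Coates and Gelfert [CG] work in this setting with $\alpha_1=\dots=\alpha_d\in(0,1)$. The appendix matches the two formulations.

### Results

Let $S=\{p\in[0,1]^d:\sum_jp_j=1\}$ and $\nu_p=\sum_jp_j\delta_{\xi_j}$. Let $\mathcal V(x)$ be the set of weak\* limit points of the empirical measures $e_n(x)=\frac1n\sum_{k=0}^{n-1}\delta_{f^kx}$.

**Theorem A.** *Assume (H1)–(H4). For every nonempty closed connected set $C\subset S$,*
$$\dim_H\big\{x:\ \mathcal V(x)=\{\nu_p:p\in C\}\big\}=1 .$$

This contains the main result of [CG], their Theorem A. We deduce it from the fact that the occupation times
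$$N_j(x,n)=\#\{0\le k<n: f^kx\in X_j\}$$
can follow any schedule.

**Theorem B.** *Assume (H1)–(H3). Let $p(1),p(2),\dots$ be any sequence in $S$, and put $T_j(n)=\sum_{t=1}^np_j(t)$. There is a set $\Gamma\subset Y$ with $\dim_H\Gamma=1$, consisting of points all of whose $F$-iterates lie in letters, such that*
$$N_j(x,n)=T_j(n)+O(n^{3/4})\qquad(j=1,\dots,d),$$
*uniformly in $x\in\Gamma$.*

### Previous work

When all $\alpha_j$ are equal and less than one, Coates, Melbourne and Talebi [CMT] showed that $\mathcal V(x)$ is the whole simplex for almost every $x$.

Dimension formulas for level sets of Birkhoff averages of parabolic maps were proved by Johansson, Jordan, Öberg and Pollicott [JJOP]. Jaerisch and Takahasi [JT] treated countably many branches and observables, which covers sets of generic points under hypotheses on $f$ itself. For $C^2$ maps with finitely many full branches, Ma, Shen and Yao [MSY] prove the case where $C$ is a vertex. They state a version for connected sets (their Theorem 1′) without writing out a proof.

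The only proof I know in the setting of [CG] is the original one. It has four stages.

1. A coding theorem relates $\mathcal V(x)$ to ratios of return times.
2. Sera's limit theorem for occupation times [Se] supplies many words with ratios near a given $p$.
3. These words generate repellers of dimension close to one, which are equipped with Gibbs measures.
4. Infinitely many such measures are bridged, following [GR], along time scales subject to seven growth conditions.

### What is new

The proof below uses none of these four stages. It consists of one explicit construction and one measure, which is Lebesgue measure conditioned block by block. Beyond basic measure theory, it quotes only the mass distribution principle. The error term in Theorem B and the freedom to take unequal exponents, or exponents $\alpha_j\ge1$, go beyond [CG] and need no extra work.

The idea is that an excursion of duration about $i^3$ costs only a power of $i$ in measure, whereas $i$ returns contract exponentially. So we may force one such excursion after $i$ ordinary returns, and aim it wherever we like.

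Inserting large digits at sparse positions is a known device; see Wu and Xu [WX] and, for parabolic systems, Takahasi [Ta]. Those arguments first construct a finite subsystem of large dimension and then show that deleting the inserted digits is a Hölder map. We need neither step. The rule of serving whoever is behind is familiar from apportionment problems such as [Ti]. The slowly moving sequence in $C$ is standard and is also used in [CG].

## 2. Standard facts about words

**Lemma 1.** *There are constants $K,\beta,r$ and a finite set $\mathcal R$ of admissible words of length $r$ such that:*

(a) *$|u|\le\lambda^{-n}$ for every word $u$ of length $n$;*

(b) *$K^{-1}|u||w|\le|uw|\le K|u||w|$ whenever $uw$ is admissible;*

(c) *for every admissible $u$ and every letter $b$, the word $uvb$ is admissible for some $v\in\mathcal R$;*

(d) *$|\{y\in Y: n<\tau^{(j)}(y)\le2n\}|\ge n^{-\beta}$ for all $j$ and all large $n$.*

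*Proof.* By induction on $n$, a word $u$ of length $n$ is admissible exactly when each letter after the first lies in the image of the preceding one. In that case $u$ is an open interval, which $F^n$ maps diffeomorphically onto the image of its last letter. This gives (a). It also shows that the words of each length partition $Y$ up to a null set.

(b) The map $F^n$ sends $uw$ onto $w$. So $|uw|/|u|$ is within a factor $D$ of $|w|/|F^nu|$, and $|F^nu|$ takes only finitely many values, all positive.

(c) Let $Y_1,\dots,Y_L$ be the images. Choose letters $a_k\subset Y_k$, and letters $a_k'$ with $F(a'_k)=Y_k$. By mixing there are admissible words $v_{kl}$ from $a_k$ to $a'_l$, all of one length $r$. These form $\mathcal R$. Mixing also shows that $b$ lies in some $Y_l$. If $F^nu=Y_k$, then $uv_{kl}b$ is admissible.

(d) The set $E$ in question is a union of letters, and $\mu(E)\sim\gamma_j(1-2^{-\alpha_j})n^{-\alpha_j}$ by (H3). So any $\beta>\max_j\alpha_j$ works, given the standard bound $\mu(E)\le K|E|$. To see this bound, let $h$ be the density of $\mu$, and let $h_k$ be its average on each word of length $k$. Then $h_k\to h$ in $L^1$ by (a), and invariance and (b) give
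$$\mu(E)=\int_{F^{-k}E}h\le\|h-h_k\|_1+K|E|. \qquad\square$$

For a word $u$, let $\tau(u)$ and $\tau^{(j)}(u)$ be the sums of $\tau$ and $\tau^{(j)}$ over its letters. If $u$ has length $n$ and $x\in u$, then (H2) gives
$$N_j(x,\tau(u))=\tau^{(j)}(u),\qquad \sum_j\tau^{(j)}(u)=\tau(u)-n. \tag{1}$$

## 3. Proof of Theorem B

### Step 1. Blocks

An *$i$-block of type $j$* is a word $a_1\cdots a_i\,v\,b$, where $a_1,\dots,a_i,b$ are letters and
$$\tau(a_1),\dots,\tau(a_i)\le i,\qquad v\in\mathcal R,\qquad i^3<\tau^{(j)}(b)\le2i^3 .$$
Let $W_{i,j}$ be the set of these blocks.

**Lemma 2.** *There are $i_0$ and numbers $\rho_i>0$, with $\log\rho_i=o(i)$, such that for all $i>i_0$, all $j$ and all admissible $u$,*
$$\sum_{w\in W_{i,j}}|uw|\ge\rho_i|u| .$$

*Proof.* Put $\varepsilon_i=K\,|\{y\in Y:\tau(y)>i\}|$, so that $\varepsilon_i\to0$. Take $i_0$ so large that, for $i>i_0$, we have $\varepsilon_i<1$ and Lemma 1(d) holds with $n=i^3$.

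By Lemma 1(b), the one-letter extensions $ua$ with $\tau(a)>i$ have total measure at most $\varepsilon_i|u|$. Applying this $i$ times, the words $u'=ua_1\cdots a_i$ with all $\tau(a_k)\le i$ have total measure at least $(1-\varepsilon_i)^i|u|$.

By Lemma 1(b) and (c), for each admissible $u'$ and each letter $b$ there is $v\in\mathcal R$ with $|u'vb|\ge c|u'||b|$, where $c=K^{-2}\min_{v\in\mathcal R}|v|$. Summing over $u'$ and over the allowed letters $b$, and using Lemma 1(d), proves the claim with
$$\rho_i=c\,(1-\varepsilon_i)^i\,i^{-3\beta}. \qquad\square$$

### Step 2. The set $\Gamma$

Let $\mathcal U_{i_0}$ consist of a single letter. Suppose that $i>i_0$ and $u\in\mathcal U_{i-1}$. By (1),
$$\sum_j\tau^{(j)}(u)<\tau(u)=\sum_jT_j(\tau(u)).$$
So some index $j$ is *behind schedule*:
$$\tau^{(j)}(u)\le T_j(\tau(u)). \tag{2}$$
Take the least such $j$. The *children* of $u$ are the admissible words $uw$ with $w\in W_{i,j}$. Let $\mathcal U_i$ be the set of all children of words in $\mathcal U_{i-1}$, and put
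$$\Gamma=\bigcap_{i\ge i_0}\ \bigcup_{u\in\mathcal U_i}u .$$
An $i$-block has $i+r+1$ letters. Hence the words in $\mathcal U_i$ have a common length $\ell_i\sim i^2/2$, and in particular they are disjoint intervals.

### Step 3. Points of $\Gamma$ follow the schedule

Let $x\in\Gamma$, let $u_i\in\mathcal U_i$ be the word containing $x$, and put $t_i=\tau(u_i)$. The implied constants below do not depend on $x$.

The last letter of a $k$-block takes time between $k^3$ and $2k^3+1$. Its other letters take total time $O(k^2)$. So if $t_{i-1}\le n<t_i$, then
$$n-t_{i-1}=O(i^3)\qquad\text{and}\qquad i^4=O(n). \tag{3}$$

Fix $j$, and suppose that the last block of type $j$ in $u_i$ is the $k$-block. The last letters of the later blocks contribute nothing to $\tau^{(j)}$, by (H2). Therefore
$$N_j(x,n)\le\tau^{(j)}(u_i)\le\tau^{(j)}(u_{k-1})+2k^3+O\big(k^2+\dots+i^2\big).$$
By (2), $\tau^{(j)}(u_{k-1})\le T_j(t_{k-1})\le T_j(n)$. Hence
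$$N_j(x,n)-T_j(n)\le O(i^3). \tag{4}$$
If $u_i$ has no block of type $j$, the same count gives $N_j(x,n)=O(i^3)$, so (4) still holds.

On the other hand, by (1) and (3),
$$\sum_j\big(N_j(x,n)-T_j(n)\big)\ge t_{i-1}-\ell_{i-1}-n\ge-O(i^3).$$
Together with (4), this shows that each of the $d$ differences is $O(i^3)$ in absolute value. By (3), this is $O(n^{3/4})$.

### Step 4. $\Gamma$ has dimension one

We use the mass distribution principle [Fa, §4.1]: if a Borel probability measure $m$ has $m(\Gamma)=1$, and $m(J)\le|J|^s$ for all sufficiently short intervals $J$, then $\dim_H\Gamma\ge s$.

Choose a random sequence $u_{i_0}\supset u_{i_0+1}\supset\cdots$, picking $u_i$ among the children of $u_{i-1}$ with probability proportional to Lebesgue measure. By Lemma 2, a given child $u$ is picked with probability at most $|u|/(\rho_i|u_{i-1}|)$. These bounds telescope, so for $u\in\mathcal U_i$,
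$$\mathbb P(u_i=u)\le M_i|u|,\qquad\text{where}\quad M_i=\big(|u_{i_0}|\,\rho_{i_0+1}\cdots\rho_i\big)^{-1}=e^{o(i^2)}. \tag{5}$$
Let $z$ be the unique point of $\bigcap_i\overline{u_i}$, and let $m$ be its distribution.

Given a short interval $J$, choose $i$ with $\lambda^{-\ell_i}\le|J|<\lambda^{-\ell_{i-1}}$. By Lemma 1(a), $|u_i|\le|J|$. So if $z\in J$, then $u_i$ lies in the interval with the same centre as $J$ and three times its measure. The words in $\mathcal U_i$ are disjoint, so summing (5) gives
$$m(J)\le3M_i|J| .$$
Now $\log M_i=o(i^2)$, whereas $\log(1/|J|)>\ell_{i-1}\log\lambda\sim\frac12i^2\log\lambda$. Hence, for every $s<1$, we have $m(J)\le|J|^s$ for all sufficiently short $J$.

In particular $m$ has no atoms. So almost surely $z$ is not one of the countably many endpoints of words, and then $z\in\Gamma$. Thus $m(\Gamma)=1$, and $\dim_H\Gamma=1$. This proves Theorem B. $\square$

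## 4. Proof of Theorem A

**The schedule.** Fix $q_0\in C$. Since $C$ is compact and connected, for each $n$ there is a finite chain in $C$ from $q_0$ back to $q_0$ that has steps shorter than $1/n$ and passes within $1/n$ of every point of $C$. Concatenating these chains gives a sequence $q_0,q_1,\dots$ in $C$ with $q_{k+1}-q_k\to0$, whose set of limit points is $C$.

Put $p(t)=q_{\lfloor\log_2t\rfloor}$. For a fixed integer $h$ and $2^{-h}n<t\le n$, the indices $\lfloor\log_2t\rfloor$ and $\lfloor\log_2n\rfloor$ differ by at most $h$. So $p(t)-p(n)\to0$ uniformly in such $t$ as $n\to\infty$. The remaining $t\le n$ form a proportion at most $2^{-h}$. Since $h$ is arbitrary, $T_j(n)/n=p_j(n)+o(1)$.

**The empirical measures.** Let $\Gamma$ be given by Theorem B for this schedule, and let $x\in\Gamma$. Then
$$e_n(x)(X_j)=p_j(n)+o(1)\quad\text{for all }j,\qquad\text{and hence}\qquad e_n(x)(Y)\to0 .$$
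Let $U_j\subset X_j$ be any neighbourhood of $\xi_j$. Every excursion is preceded by a visit to $Y$, so (H4) gives
$$e_n(x)(X_j\setminus U_j)\le B\,e_n(x)(Y)\to0 .$$
Thus $e_n(x)(U_j)=p_j(n)+o(1)$. The $p_j(n)$ sum to one and the $U_j$ are arbitrarily small, so
$$\int\varphi\,de_n(x)-\int\varphi\,d\nu_{p(n)}\to0$$
for every continuous $\varphi$. Therefore $e_n(x)$ and $\nu_{p(n)}$ have the same limit points. That is, $\mathcal V(x)=\{\nu_p:p\in C\}$ for every $x\in\Gamma$. Since $\dim_H\Gamma=1$, the theorem follows. $\square$

## Appendix. The hypotheses of [CG]

This appendix is not used in the proofs. It checks that Theorem A has the full strength of the original.

**(H1)** follows from Assumptions 1 and 2 of [CG]. The letters are the interiors of the partition elements, with endpoints ignored as usual. The constant $D$ comes from summing their Lipschitz bound for $\log|F'|$ along an orbit, which gives a geometric series.

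**(H2)** is their Assumption 3(2), together with their convention that the return times are constant on partition elements (Remark 2.1 and §4.3 there). Their sets $X_j$ cover $X\setminus Y$ up to a null set. By non-singularity, $\tau=1+\sum_j\tau^{(j)}$ almost everywhere, and hence on every letter. So no excursion meets that null set.

**(H3)** with $\alpha_j=\alpha\in(0,1)$ is their Assumption 3(3), where $n^{\alpha}$ is a misprint for $n^{-\alpha}$.

**(H4)** is not among their numbered assumptions. It appears in their Remark 2.3, and is used in their Lemma 3.5, in the form
$$\bigcap_n\overline{\{x\notin Y:\ n<\tau(x)<\infty\}}=\{\xi_1,\dots,\xi_d\}.$$
By compactness, this identity bounds the finite values of $\tau$ on $X_j\setminus U$. Since $\tau$ drops by one at each step of an excursion, (H4) follows.

For the usual intermittent maps, (H4) is also easy to prove directly. Suppose that $X_j\subset[0,1]$ is an interval on which $f$ is monotone, and that almost every point reaches $Y$. The sets $\{x: x,fx,\dots,f^Bx\in X_j\}$ are then nested intervals containing $\xi_j$, and their measures tend to zero. So for large $B$ they lie in $U$, and only the last $B$ points of an excursion can lie in $X_j\setminus U$.

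We list (H4) explicitly because some such property has to be read as part of the setting of [CG]: without it the statement is false. Here is an example on $[-2,3]$, which can be rescaled to $[0,1]$. Let $Y=[-1,1]$ and $A_n=(2-n^{-1/2},\,2-(n+1)^{-1/2}]$ for $n\geq1$. Define $f$ as follows:

- $f(x)=2x$ on $Y$;
- up to endpoints, $f$ maps $\pm A_1$ affinely onto $Y$ and $\pm A_{n+1}$ affinely onto $\mp A_n$;
- $f(\pm2)=\mp2$, and $f(x)=5x-12$ on $[2,3]$.

The return map has full affine branches and preserves normalised Lebesgue measure $\mu$ on $Y$. The only fixed point in $X_1=X\setminus Y$ is $3$, and $\mu(\tau^{(1)}>n)=\frac12(n+1)^{-1/2}$. So the numbered assumptions of [CG] hold with $d=1$. However, long excursions follow the periodic orbit $\{\pm2\}$. Every $x\ne3$ eventually enters the invariant set $[-2,2]$, so only $x=3$ is generic for $\delta_3$. Theorem B does not use (H4), and it holds for this map too.
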